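# A short proof that the Gromov norm bounds the growth of Turaev–Viro invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detcherry and Kalfagianni proved that the exponential growth rate of the Turaev–Viro invariants of a 3-manifold is at most a universal constant times its Gromov norm. We give a short proof, with a smaller constant. It uses no asymptotic analysis of $6j$-symbols. It also replaces the appeal to the Jørgensen–Thurston triangulation theorem by a one-page argument, based on a barycentric subdivision whose vertices are placed in the thin part whenever possible.

## 1. Introduction

For odd $r\ge 3$, let $TV_r(M)$ be the Turaev–Viro invariant of $M$ at $q=e^{2\pi i/r}$, and put
$$LTV(M)=\limsup_{r\to\infty,\ r\text{ odd}}\frac{2\pi}{r}\log|TV_r(M)|.$$
Write $\|M\|$ for the Gromov norm.

**Theorem.** *Every compact orientable 3-manifold $M$ with empty or toroidal boundary satisfies*
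$$LTV(M)\le 3.8\times10^9\,\|M\|.$$

### Previous work

The inequality is due to Detcherry and Kalfagianni [DK], with constant $8.3581\times10^9$. Their proof has two technical parts.

The first is the bound $LTV\le 7.6\,t$ for a manifold triangulated by $t$ tetrahedra. It comes from an Euler–Maclaurin analysis of quantum factorials, followed by the maximization of sums of Lobachevsky functions in three and in seven variables. By a longer analysis, Belletti, Detcherry, Kalfagianni and Yang [BDKY] replaced $7.6$ by $v_8\approx3.664$. Inserted in [DK], this gives the constant $4.03\times10^9$, the best I know of.

The second is the Jørgensen–Thurston theorem, which [DK] quotes from [Th, §5.11]. It says that the thick part of a hyperbolic 3-manifold can be triangulated with a number of tetrahedra linear in the volume. The difficulty in completing Thurston's sketch is that a Voronoi cell need not meet the thick part in a ball [BP1, pp. 190–192]. Kobayashi and Rieck [KR] devote a paper to this point. They show that the intersections are unions of handlebodies, bound their number and genus, and construct compatible triangulations of them.

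### What is new

We keep the strategy of [DK], which is to cut along tori and bound a state sum on the thick parts. We replace both technical parts.

* **Lemma 1** bounds the state sum using only $\prod_{j=1}^{r-1}2\sin(\pi j/r)=r$, the concavity of the sine, and $x^n/n!\le e^x$.
* **Lemma 3** triangulates the thick part without examining its intersections with the cells, and without any general position argument. With a suitable choice of barycentres, every piece is a tetrahedron or a triangular prism.

Lemma 2, on cutting along tori, is from [DK], as is the idea of proving it by Cauchy–Schwarz. We give a shorter proof by passing to the double. Doubling also means that state sums are needed only for closed manifolds. No result of [DK], [BDKY] or [KR] is assumed in the proof.

## 2. Standard background

All the facts in this section also underlie the original proof.

### The state sum

See [TV] and [DKY, §2]. Put
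$$\{n\}=2\sin(2\pi n/r),\qquad \{n\}!=\{1\}\cdots\{n\},\qquad \eta=\{1\}/\sqrt r .$$
A triangulation is a gluing of tetrahedra along faces and need not be simplicial. A colouring assigns to each edge an element of $\{0,2,\dots,r-3\}$. It is *admissible* if the three colours on each face satisfy the triangle inequalities and have sum at most $2(r-2)$. For a closed triangulated 3-manifold $Y$ with $v$ vertices,
$$TV_r(Y)=\eta^{2v}\sum_{c\text{ admissible}}\ \prod_{\text{edges }e}\frac{\{c(e)+1\}}{\{1\}}\prod_{\text{tetrahedra }\sigma}w_c(\sigma).\tag{1}$$
Some normalizations, including that of [DK], have an extra power of $2$. It is independent of $r$ and does not affect $LTV$.

Up to a factor of modulus one, the $6j$-symbol $w_c(\sigma)$ is
$$\{1\}\left(\frac{\prod_{i,j}\{Q_j-T_i\}!}{\prod_i\{T_i+1\}!}\right)^{1/2}\ \sum_{z=\max T_i}^{\min Q_j}\frac{(-1)^z\{z+1\}!}{\prod_i\{z-T_i\}!\,\prod_j\{Q_j-z\}!}.\tag{2}$$
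Here $T_1,\dots,T_4$ are the half-sums of the colours around the four faces of $\sigma$, and $Q_1,Q_2,Q_3$ are the half-sums around its three 4-cycles of edges.

### The $SO(3)$ TQFT

Let $M$ be compact and oriented, with empty or toroidal boundary. The theory of [BHMV] assigns to $M$ a vector $Z_r(M)$, defined up to a phase, in a finite-dimensional Hermitian space $V_r(\partial M)$, with $V_r(\emptyset)=\mathbb C$. Since $\partial M$ consists of tori, the Hermitian form is positive definite [BHMV, 4.10 and 4.12]. We use the following properties.

* **(Z1)** $TV_r(M)=\|Z_r(M)\|^2$, and this is independent of the orientation.
* **(Z2)** If a closed manifold $Y$ is the union of $A$ and $B$ along their common boundary, a possibly empty union of tori, then $|Z_r(Y)|=|\langle Z_r(A),Z_r(\overline B)\rangle|$.
* **(Z3)** $Z_r(M\sqcup M')=Z_r(M)\otimes Z_r(M')=\eta\,Z_r(M\#M')$.
* **(Z4)** For a closed oriented surface $F$, the number $|Z_r(F\times S^1)|=\dim V_r(F)$ is bounded by a polynomial in $r$.

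Property (Z1) is the Turaev–Walker theorem [Ro, BP2]; for this root of unity see [DKY, Theorem 3.1]. The others are in [BHMV].

### Geometrization

The prime summands of $M$ can be cut along incompressible tori into Seifert fibred pieces and finite-volume hyperbolic pieces $H_1,\dots,H_n$ (Perelman; see [AFW, Ch. 1]). By Gromov, Thurston and Soma [Gr, Th, So],
$$\sum_i\operatorname{vol}(H_i)=v_3\|M\|,\qquad v_3=1.0149\ldots\tag{3}$$

### The Margulis lemma

Let $H=\mathbb H^3/\Gamma$ be an orientable hyperbolic 3-manifold of finite volume. Two elements of $\Gamma$ that move the same point by less than $0.104$ commute [Me]. If both are nontrivial, they therefore share an axis or a parabolic fixed point.

For $0<\varepsilon<0.104$, put
$$U=\{x\in\mathbb H^3: d(x,gx)<\varepsilon\text{ for some }g\in\Gamma\smallsetminus\{1\}\},\qquad K=\mathbb H^3\smallsetminus U.$$
Each component of $U$ is an open horoball or an open metric neighbourhood of a geodesic, so it is convex. The *thin part* $U/\Gamma$ is a finite disjoint union of cusps and solid tori. The *thick part* $K/\Gamma$ is compact. See [BP1, Ch. D].

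## 3. Two quantum estimates

**Lemma 1.** *If a closed orientable 3-manifold $Y$ has a triangulation with $t$ tetrahedra, then $LTV(Y)\le17\,t$.*

*Proof.* Let $r=2m+1$ and $s_j=2\sin(\pi j/r)$. Each of the lists
$$|\{1\}|,\dots,|\{m\}|\qquad\text{and}\qquad|\{m+1\}|,\dots,|\{2m\}|$$
is a permutation of $s_1,\dots,s_m$, and $s_1\cdots s_m=\sqrt r$.

If $j\le m$ and $s_j<1$, then $j<r/6$, so $s_j\ge6j/r$ by concavity. Hence a subproduct of $s_1\cdots s_m$ with exactly $k$ factors less than $1$ is at least $k!\,(6/r)^k\ge e^{-r/6}$. Applying this to the complementary subproduct shows that every subproduct is also at most $\sqrt r\,e^{r/6}$. Therefore
$$e^{-r/6}\le|\{n\}!|\le r\,e^{r/6}\qquad(0\le n<r).\tag{4}$$

In (2), the terms with $z+1\ge r$ vanish, so at most $r$ terms remain. All factorials in these terms and in the prefactor are covered by (4). Together with the prefactor, each term has eight factorials to the power $\pm1$ and sixteen to the power $\pm\frac12$. Thus
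$$|w_c(\sigma)|\le 2r\,(re^{r/6})^{16}.$$
In (1), the number of colourings and all the other factors are bounded by polynomials in $r$. So $LTV(Y)\le2\pi\cdot\frac{16}{6}\,t\le17\,t$. ∎

Let $DM=M\cup_{\partial M}\overline M$ be the double, which is $M\sqcup\overline M$ if $M$ is closed. By (Z1) and (Z2),
$$TV_r(DM)=|Z_r(DM)|^2=TV_r(M)^2,\qquad\text{so}\qquad LTV(DM)=2\,LTV(M).\tag{5}$$
In particular $LTV(M)<+\infty$ by Lemma 1. By (Z3), $LTV$ is subadditive under disjoint union and connected sum, since $\eta^{-1}$ grows polynomially.

Call $\Sigma\times S^1$ a *product* when $\Sigma$ is a compact orientable surface. Solid tori and $T^2\times I$ are products. By (5) and (Z4),
$$LTV(\Sigma\times S^1)\le0.\tag{6}$$

**Lemma 2.** *Let $M$ be compact and oriented, with empty or toroidal boundary. If disjoint tori in its interior cut it into $M_1,\dots,M_k$, then $LTV(M)\le\sum_iLTV(M_i)$.*

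*Proof.* In $DM$, let $B$ be a regular neighbourhood of $\partial M$ and of both copies of the cutting tori. Let $A$ be the closure of its complement. Then $B$ consists of copies of $T^2\times I$, and $A\cong\bigsqcup_i(M_i\sqcup\overline{M_i})$. By (Z2) and Cauchy–Schwarz,
$$TV_r(M)^2=|Z_r(DM)|^2\le TV_r(B)\,TV_r(A)=TV_r(B)\prod_iTV_r(M_i)^2 .$$
Now apply (6) to $B$. ∎

## 4. Triangulating the thick part

**Lemma 3.** *Let $H$ be an orientable hyperbolic 3-manifold of finite volume. One can remove from $H$ open cusps and solid tori, with disjoint closures, so that what remains is a compact manifold $N$ triangulated by at most $2.2\times10^8\operatorname{vol}(H)$ tetrahedra.*

*Proof.* Take $\varepsilon=0.034$, and let $U$ and $K$ be as in §2.

Distinct components of $U$ are at least $2\varepsilon$ apart. Indeed, suppose that nontrivial elements $g,g'$ move $x,x'$ respectively by less than $\varepsilon$, and that $d(x,x')<2\varepsilon$. Both move the midpoint of $[x,x']$ by less than $3\varepsilon<0.104$. They therefore share an axis or a parabolic fixed point, and so $x$ and $x'$ lie in the same component.

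**Step 1: Voronoi cells.** This step follows [Th] and [KR]. Consider the points of $H$ whose distance from the thick part is either $0$ or at least $\varepsilon$. Among them choose a maximal set with pairwise distances at least $\varepsilon$, and let $X\subset\mathbb H^3$ be its preimage.

The set $X$ is locally finite. Every point of $K$ is at distance less than $\varepsilon$ from $X$, and every point of $\mathbb H^3$ is at distance less than $2\varepsilon$ from $X$. So the cells
$$P_p=\{x: d(x,p)=d(x,X)\},\qquad p\in X,$$
form a locally finite, $\Gamma$-invariant, face-to-face tiling of $\mathbb H^3$ by compact convex polytopes. By the choice of $X$,
$$x\in P_p\cap K\quad\Longrightarrow\quad d(x,p)<\varepsilon\ \text{ and }\ p\in K.\tag{7}$$

*Each cell meets at most one component of $U$.* Otherwise a segment in the cell would contain boundary points of two components. These points lie in $K$, so by (7) they would be less than $2\varepsilon$ apart.

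**Step 2: choosing the barycentres.** For each face $F$ of the tiling, of dimension $0$ to $3$, choose a point $b_F$ in its relative interior, subject to one rule:
$$\textit{if $F$ meets $U$, choose $b_F$ in $U$.}$$
This is possible because $U$ is open. The faces are compact and $\Gamma$ is discrete and torsion-free, so $\Gamma$ permutes them freely. We may therefore choose the points equivariantly.

Each flag of faces $F_0\subset F_1\subset F_2\subset F_3$ spans a geodesic tetrahedron $[b_{F_0},b_{F_1},b_{F_2},b_{F_3}]$, and these tetrahedra triangulate $\mathbb H^3$.

Only finitely many orbits of points $b_F$ lie within distance $1$ of $K$. So for small $\delta>0$, the set
$$U'=\{x:d(x,K)>\delta\}$$
contains every $b_F$ that lies in $U$. The components of $U'$ are slightly smaller horoballs and tubes, one in each component of $U$. Put $N=(\mathbb H^3\smallsetminus U')/\Gamma$.

**Step 3: straightening $\partial N$.** Write the tetrahedron $\sigma$ of a flag as a join $\alpha*\beta$. Here $\alpha$ is spanned by its vertices in $K$, and $\beta$ by its vertices in $U'$. Either may be empty. We have two inclusions.

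* $\alpha\subset K$. Let $F_j$ be the largest face of the flag with $b_{F_j}\in K$. Then $F_j$ contains $\alpha$, and by the rule it misses $U$.
* $\beta\subset U'$. By Step 1, the cell $F_3$ meets at most one component $W$ of $U'$, and $W$ is convex.

Give each tetrahedron the barycentric coordinates of the hyperboloid model. They are $\Gamma$-invariant, they agree on common faces, and straight segments in these coordinates are geodesics. Let $\varphi:\mathbb H^3\to[0,1]$ be affine on each tetrahedron, equal to $0$ at vertices in $K$ and to $1$ at vertices in $U'$.

Suppose that $\alpha$ and $\beta$ are nonempty. Then $\sigma$ is the union of the segments
$$s\mapsto(1-s)a+sb,\qquad a\in\alpha,\ b\in\beta,\ 0\le s\le1 .$$
They are disjoint except at their ends, and $\varphi=s$ on each. Each segment starts outside $\overline W$ and ends in the open convex set $W$. It therefore meets $\partial W$ exactly once, at a parameter $h(a,b)\in(0,1)$. The function $h$ is continuous, since its graph is closed in $\alpha\times\beta\times[0,1]$.

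Reparametrize each segment by the increasing homeomorphism of $[0,1]$ that sends $\frac12$ to $h(a,b)$ and is linear on both halves. This defines a homeomorphism of $\sigma$ taking $\sigma\cap\{\varphi\le\frac12\}$ onto $\sigma\smallsetminus U'$. If $\alpha$ or $\beta$ is empty, the identity does the same. These maps agree on common faces and commute with $\Gamma$. Hence
$$N\cong\{\varphi\le\tfrac12\}/\Gamma .$$

The piece $\sigma\cap\{\varphi\le\frac12\}$ is empty unless the vertex $F_0$ lies in $K$. It is a tetrahedron if $\alpha$ has one or four vertices, and a triangular prism if $\alpha$ has two or three.

To subdivide the prisms compatibly, label the vertex $b_{F_i}$ by $(i,i)$ and the midpoint of the edge $b_{F_i}b_{F_j}$ by $(i,j)$, where $i<j$. Order the labels lexicographically. Cut each quadrilateral along the diagonal from its least vertex, and cone each prism from its least vertex. Each prism becomes three tetrahedra.

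So $N$ has a triangulation with at most three tetrahedra for each $\Gamma$-orbit of flags with $F_0\in K$.

**Step 4: counting flags.** A ball of radius $\rho$ has volume $\omega(\rho)=\pi(\sinh2\rho-2\rho)$. For $\varepsilon=0.034$,
$$1/\omega(\varepsilon/2)<48600,\qquad \omega(5\varepsilon/2)/\omega(\varepsilon/2)<126 .$$
Distinct points of $X\cap K$ are at least $\varepsilon$ apart; for points in the same orbit, this is the definition of $K$. So the open balls of radius $\varepsilon/2$ about them are disjoint. By (7), at most $48600\operatorname{vol}(H)$ orbits of cells meet $K$.

Fix such a cell $P_p$. If a 2-face $P_p\cap P_{p'}$ meets $K$, then $p'\in K$ and $d(p,p')<2\varepsilon$, by (7). The $\varepsilon/2$-balls about $p$ and all such $p'$ are disjoint and lie in a ball of radius $5\varepsilon/2$. Hence at most $124$ of the 2-faces of $P_p$ meet $K$.

An edge meeting $K$ lies between two of these 2-faces. Their adjacency graph is simple and planar, so there are at most $3\cdot124$ such edges. Each edge belongs to four flags of $P_p$. Thus $P_p$ has at most $12\cdot124$ flags with $F_0\in K$.

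The number of tetrahedra is therefore at most
$$3\cdot12\cdot124\cdot48600\operatorname{vol}(H)<2.2\times10^8\operatorname{vol}(H).\qquad∎$$

## 5. Proof of the theorem

Decompose $M$ into prime summands, and cut these along tori into Seifert pieces and hyperbolic pieces $H_1,\dots,H_n$.

Every Seifert piece can be cut along tori into products. To recall why, cut out fibred solid tori around the exceptional fibres and around one regular fibre. Also cut out the preimages of disjoint Möbius bands whose complement in the base is orientable. What remains is an orientable circle bundle over an orientable surface with boundary, hence a product. The preimage of a Möbius band is the twisted $I$-bundle over the Klein bottle. It also fibres over a disc with two exceptional fibres, so it can be cut into products in the same way.

By Lemma 3, each $H_i$ can be cut along tori into solid tori, copies of $T^2\times I$, and a manifold $N_i$ triangulated by $t_i\le2.2\times10^8\operatorname{vol}(H_i)$ tetrahedra. The double $DN_i$ is closed and has a triangulation with $2t_i$ tetrahedra.

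All pieces other than the $N_i$ are now products. By subadditivity under disjoint union and connected sum, Lemma 2 and (6), we have $LTV(M)\le\sum_iLTV(N_i)$. Then (5), Lemma 1 and (3) give
$$LTV(M)\le\frac12\sum_iLTV(DN_i)\le17\sum_it_i\le17\cdot2.2\times10^8\,v_3\|M\|\le3.8\times10^9\,\|M\|.\qquad∎$$

**Remark.** Quoting the sharp $6j$ estimate of [BDKY] in place of Lemma 1 replaces $17$ by $v_8$. The same argument then gives the constant $8.2\times10^8$.

## References

[AFW] M. Aschenbrenner, S. Friedl, H. Wilton, *3-Manifold Groups*, European Mathematical Society, 2015.

[BDKY] G. Belletti, R. Detcherry, E. Kalfagianni, T. Yang, Growth of quantum $6j$-symbols and applications to the volume conjecture, *J. Differential Geom.* 120 (2022). arXiv:1807.03327.

[BHMV] C. Blanchet, N. Habegger, G. Masbaum, P. Vogel, Topological quantum field theories derived from the Kauffman bracket, *Topology* 34 (1995), 883–927.

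[BP1] R. Benedetti, C. Petronio, *Lectures on Hyperbolic Geometry*, Springer, 1992.

[BP2] R. Benedetti, C. Petronio, On Roberts' proof of the Turaev–Walker theorem, *J. Knot Theory Ramifications* 5 (1996), 427–439.

[DK] R. Detcherry, E. Kalfagianni, Gromov norm and Turaev–Viro invariants of 3-manifolds, *Ann. Sci. Éc. Norm. Supér.* 53 (2020). arXiv:1705.09964.

[DKY] R. Detcherry, E. Kalfagianni, T. Yang, Turaev–Viro invariants, colored Jones polynomials and volume, *Quantum Topol.* 9 (2018). arXiv:1701.07818.

[Gr] M. Gromov, Volume and bounded cohomology, *Publ. Math. IHÉS* 56 (1982), 5–99.

[KR] T. Kobayashi, Y. Rieck, A linear bound on the tetrahedral number of manifolds of bounded volume (after Jørgensen and Thurston), *Contemp. Math.* 560 (2011). arXiv:1205.2441.

[Me] R. Meyerhoff, A lower bound for the volume of hyperbolic 3-manifolds, *Canad. J. Math.* 39 (1987), 1038–1056.

[Ro] J. Roberts, Skein theory and Turaev–Viro invariants, *Topology* 34 (1995), 771–787.

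[So] T. Soma, The Gromov invariant of links, *Invent. Math.* 64 (1981), 445–454.

[Th] W. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, 1979.

[TV] V. Turaev, O. Viro, State sum invariants of 3-manifolds and quantum $6j$-symbols, *Topology* 31 (1992), 865–902.
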